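\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmi}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{{\bf Sharp positivity bounds for modular forms and lattices}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A(k)$ be the last index at which a modular form of weight $k$ and level
one can have its first negative coefficient. Jenkins and Rouse conjectured
that $A(k)=O(k^2)$. We prove that $A(k)$ lies within $1/2+O(1/k)$ of
$j_{k,1}^2/16\pi^2$, where $j_{k,1}$ is the first positive zero of the Bessel
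function $J_k$. The method, related to Rains's bounds for self-dual codes
and lattices, also shows that a real cusp form of weight $k$ and arbitrary
level $N$ changes sign within its first $O(kN(k+\log^4N))$ coefficients. This
is optimal up to the logarithm. Finally, we show that an even unimodular
lattice of large rank $d$ represents every even integer $\ge 3d/8$.
\end{abstract}

\section{Introduction}

For a modular form $f=\sum a(n)q^n$ with real coefficients, let $\nu(f)$ be
the least $n$ with $a(n)<0$. For $k$ divisible by $4$, let $A(k)$ be the
largest finite value of $\nu$ on $M_k=M_k(\SL_2(\Z))$. Thus a form whose
coefficients are nonnegative up to $q^{A(k)}$ has no negative coefficients at
all. In \cite{JR}, Jenkins and Rouse obtained these estimates:

\begin{thmi}
If $k\ge12$ is divisible by $4$, then
\[
\frac{(k-1)^2}{16\pi^2}<A(k)\le\frac{k^4(\log k+\log\log k)^2}{7316}.
\]
\end{thmi}
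\noindent They computed $A(k)$ for $k\le88$, and conjectured that
$A(k)=O(k^2)$. They also showed that an even unimodular lattice of rank $2k$
has vectors of norm $2n$ for all $n$ beyond their upper bound. The integers
missed by such lattices had been studied in small ranks in
\cite{Pe,OS,CLR}.

For cusp forms the question is older. Since one may replace $g$ by $-g$,
bounding $\nu(g)$ is the same as bounding the first sign change. In level one
and weight $k\equiv2\pmod4$, a linear relation of Siegel \cite{Si} gives
$\nu(g)\le\dim M_k$. Choie and Kohnen \cite{CK} gave a polynomial bound for
squarefree level, and the best bound we know of is due to He and Zhao
\cite{HZ}:

\begin{thmi}
If $N$ is squarefree and $g\in S_k(\Gamma_0(N))$ is nonzero with real
coefficients, then $\nu(g)\ll_\epsilon(kN)^{2+\epsilon}$.
\end{thmi}
\noindent For general level, Cho, Jin and Lim \cite{CJL} proved the bound
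$k^{6+\epsilon}N^{9+\epsilon}$. Much smaller bounds hold for newforms
\cite{Ma}, but their proofs depend on multiplicativity.

Here we prove the conjecture of Jenkins and Rouse, in the form
\[
\Bigl|A(k)-\frac{j_{k,1}^2}{16\pi^2}\Bigr|\le\frac12+O(1/k).
\]
For cusp forms of any weight, level and character we prove
\[
\nu(g)<10kN\bigl(k+L(N)^2\bigr),
\]
where $L(N)\ll\log^2(2N)$ is Jacobsthal's function. Known examples have
$\nu(g)\gg k^2N$, so both exponents are best possible. For even unimodular
lattices we reduce the threshold for representation from quartic to linear in
the rank, which is again the true order.

Our use of linear relations follows Rains's refinement \cite{Ra} of the bounds of
Mallows, Odlyzko and Sloane \cite{MOS}. There, invariance imposes linear relations
on the coefficients of $f$. The coefficients of these relations are governed
by two saddle points exchanged by $z\mapsto-1/z$, and their signs can be
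determined uniformly on long ranges. Where no single relation has the signs
one needs, one subtracts a multiple of a second relation, chosen so that the
two cancel at the offending index. Nonnegativity does the rest.

Rains uses this to bound the first nonzero coefficient after the constant
term; we bound the first negative one. His relations involve about
$k/12$ coefficients, which is too few here. We therefore work with analytic
relations that are only approximately finite, and the new problem is to
control their errors. We do so by two observations. If the initial
coefficients are nonnegative, the form is essentially bounded along a whole
horocycle by its value on the imaginary axis. And a low horocycle passes
close to every point of the modular curve that is not too high in a cusp.
From \cite{JR} we take the use of the identity $f(i/y)=y^kf(iy)$, and of the
first Poincar\'e series as the extreme example.

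The analysis is collected in Section \ref{sec:lemmas}, and $A(k)$ is
determined in Section \ref{sec:main}, as Theorem \ref{thm:main}. Section
\ref{sec:apps1} contains two direct consequences: the first sign change in
level one (Theorem \ref{thm:cusp1}), and the size of a form with nonnegative
coefficients (Theorem \ref{thm:size}). Section \ref{sec:apps2} applies the
same lemmas to lattices (Theorem \ref{thm:latt}) and to arbitrary level
(Theorem \ref{thm:level}). In Section \ref{sec:ext} we show that for large
weight the bound in level $N$ can be brought within a factor $2$ of the
truth, and we list what remains open.

\section{Lemmas}\label{sec:lemmas}

We write $z=x+iy$ and $q=e^{2\pi iz}$, and put
\[
K=\frac{k}{4\pi},\qquad \kappa(\lambda)=\lambda e^{1-\lambda}.
\]
Note that $\kappa(\lambda)<1$ for $\lambda\ne1$, and that
$y^{k/2}e^{-2\pi my}$ attains its maximum at $y=K/m$. Implied constants are
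absolute, and ``large'' means larger than an absolute constant.

By a \emph{series of period $w$} we mean a function
$h(z)=\sum_{n\ge0}c(n)e^{2\pi inz/w}$ convergent on the upper half-plane. We
put $\M_h(y)=\sup_x|h(x+iy)|$. Cauchy's estimate gives
$|c(n)|e^{-2\pi ny/w}\le\M_h(y)$.

\begin{lem}\label{lem:schwarz}
If $c(n)=0$ for $n<n_0$, then $\M_h(y)\le e^{-2\pi n_0(y-y')/w}\M_h(y')$ for
$0<y'\le y$.
\end{lem}

\begin{proof}
Apply the maximum principle to $h/t^{n_0}$, where $t=e^{2\pi iz/w}$.
\end{proof}

When all $c(n)$ are nonnegative, $\M_h(y)=h(iy)$; this is the first lemma of
\cite{Ra}. We need a truncated version.

\begin{lem}\label{lem:trunc}
Let $1\le X_1<X_2$ be integers, and suppose $c(n)\ge0$ for $n<X_2$. Then for
$0<y'\le y$,
\[
\M_h(y)\le|h(iy)|+\frac{4X_2}{X_2-X_1}\,e^{-2\pi X_1(y-y')/w}\M_h(y').
\]
\end{lem}

\begin{proof}
The Fej\'er mean $h_X=\sum_{n<X}(1-n/X)c(n)e^{2\pi inz/w}$ is an average of
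horizontal translates of $h$, so $\M_{h_X}\le\M_h$. Consider the de la
Vall\'ee Poussin mean
\[
p=\frac{X_2h_{X_2}-X_1h_{X_1}}{X_2-X_1}.
\]
Its coefficients are nonnegative, and agree with those of $h$ for
$n\le X_1$. Moreover $\M_{h-p}\le\frac{2X_2}{X_2-X_1}\M_h$. Hence
\[
\M_h(y)\le p(iy)+\M_{h-p}(y)\le|h(iy)|+2\M_{h-p}(y),
\]
and we apply Lemma \ref{lem:schwarz} to $h-p$.
\end{proof}

Let $\F$ be the usual fundamental domain of $\SL_2(\Z)$, and let $H(z)$ be the
largest imaginary part in the $\SL_2(\Z)$-orbit of $z$. Then $H(z)=y$ if
$z\in\F$ or $y\ge1$, and always $H(z)\le\max(y,1/y)$. Let $\Gamma^0(N)$ be the
group of matrices in $\SL_2(\Z)$ with upper right entry divisible by $N$.
Jacobsthal's function $L(N)$ is the least $L$ such that any $L$ consecutive
integers include one prime to $N$. Thus $L(1)=1$, and $L(N)=2$ for prime
powers. In general $L(N)\ll\log^2(2N)$, by a theorem of Iwaniec \cite{Iw1}.

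\begin{lem}\label{lem:cover}
If $H(z)\le T$, then $z$ is $\Gamma^0(N)$-equivalent to a point with
imaginary part $1/Q$, where
\[
T\le Q\le\bigl(\sqrt T+1.075\,L(N)\bigr)^2.
\]
\end{lem}

\begin{proof}
Write $z=\sigma w$ with $\sigma\in\SL_2(\Z)$ and $w\in\F$, so that $Y=\Im w$
lies in $[\sqrt3/2,T]$. Let $(\alpha,\beta)$ be the top row of $\sigma$. For
$v\in\Z$, the row $(c,d)=(1,v)\sigma^{-1}$ is primitive, and
$d=\alpha v-\beta$. If $d$ is prime to $N$, then it is prime to $Nc$, so
$(c,d)$ is the bottom row of some $\gamma\in\Gamma^0(N)$. In that case
$\gamma\sigma$ has bottom row $(1,v)$, and $\Im\gamma z=1/Q$ with
$Q=|w+v|^2/Y$.

A prime dividing $\alpha$ never divides $d$. Any other prime divides $d$ for
just one residue class of $v$. By the Chinese remainder theorem, there is a
$v_0$ such that $d$ is prime to $N$ whenever $v-v_0$ is. We can therefore
choose a suitable $v$ with $s\le\Re w+v<s+L(N)$, where $s=\sqrt{Y(T-Y)}$.
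Since $|s+iY|^2=YT$, this gives
$\sqrt T\le\sqrt Q\le\sqrt T+L(N)/\sqrt Y$. Finally
$Y^{-1/2}<1.075$.
\end{proof}

For the rest of this section, $k\ge12$ is divisible by $4$. The coefficients
of our relations will be expressed through
\[
V(n)=\frac{(2\pi)^kn^{k-1}}{\Gamma(k)},\qquad
\phi(x)=\Gamma(k)(2\pi\sqrt x)^{1-k}J_{k-1}(4\pi\sqrt x).
\]
The function $\phi$ is entire, with $\phi(0)=1$ and
\begin{equation}\label{eq:ode}
x\phi''+k\phi'+4\pi^2\phi=0.
\end{equation}
Its derivative is a negative multiple of $x^{-k/2}J_k(4\pi\sqrt x)$. So if we
put
\[
x_k=\frac{j_{k,1}^2}{16\pi^2},
\]
then $\phi$ decreases on $[0,x_k]$, has a critical point at $x_k$, and has its
first zero at $x_{k-1}$. We use the classical estimates
\cite[9.5.14, 9.5.18]{AS}
\begin{equation}\label{eq:zeros}
j_{k,1}=k+1.85575\ldots k^{1/3}+O(k^{-1/3}),\qquad
J_k'(j_{k,1})\sim-1.11310\ldots k^{-2/3}.
\end{equation}
Put $\mu=-\phi(x_k)$ and $\psi=-\phi/\mu$, and let $n^*$ be an integer nearest
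to $x_k$.

\begin{lem}\label{lem:bessel}
We have $|\phi|\le1$ on $[0,\infty)$. There is an absolute constant $C_1$ such
that the following hold for large $k$.
\begin{enumerate}
\item[(a)] $\mu=(2/e)^ke^{O(k^{1/3})}$.
\item[(b)] $\phi\ge\mu$ on $[0,K^2]$, and $\psi\le1$ on $[0,\infty)$.
\item[(c)] $\psi(n^*)=1-O(k^{-2})$, and $\psi(x)\le\psi(n^*)-k^{-3}$ for all
$x\ge0$ with $|x-x_k|\ge1/2+C_1/k$.
\item[(d)] $x_{k-1}>K^2$, and $\psi'(x)\ge1/k$ for $|x-x_{k-1}|\le2$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider Sonin's function $W=\phi^2+x\phi'^2/4\pi^2$. By \eqref{eq:ode},
$W'=(1-2k)\phi'^2/4\pi^2\le0$, so $\phi^2\le W\le W(0)=1$.

Since $J_{k-1}=J_k'$ at a zero of $J_k$, we have
$\mu=-\Gamma(k)(2/j_{k,1})^{k-1}J_k'(j_{k,1})$. Now (a) follows from
\eqref{eq:zeros} and Stirling's formula.

For the other claims, put $\Psi(s)=\psi(x_k+ks/8\pi^2)$. Then $\Psi(0)=1$,
$\Psi'(0)=0$, and
\[
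\bigl((j_{k,1}/k)^2+2s/k\bigr)\Psi''+2\Psi'+\Psi=0.
\]
As $k\to\infty$, it follows that $\Psi$ converges to $(1+s)e^{-s}$ uniformly
on $[-2,2]$, together with its first three derivatives.

By \eqref{eq:zeros}, $K^2<x_k-k/4\pi^2$ for large $k$. Since
$\Psi(-2)\to-e^2$ and $\psi$ increases on $[0,x_k]$, we get $\psi\le-1$ on
$[0,K^2]$. The zero $x_{k-1}$ corresponds to $s=-1+o(1)$, where $\Psi'\to e$.
This proves (d) and the first half of (b).

For $0\le s\le2$ we have $\psi>0$, so $(x^k\psi')'=-4\pi^2x^{k-1}\psi<0$, and
$\psi$ decreases there. At $s=2$ the quantity $W/\mu^2$ tends to
$13e^{-4}<1/4$, so $|\psi|\le1/2$ from there on. This completes (b). It also
shows that, for $0\le u\le1$, the maximum of $\psi$ on
$\{x\ge0:|x-x_k|\ge u\}$ is attained at $x_k+u$ or $x_k-u$. Finally,
$\psi''(x_k)=-4\pi^2/x_k$ and $\psi'''=O(k^{-3})$ near $x_k$, so
\[
\psi(x_k\pm u)=1-2\pi^2u^2/x_k+O(k^{-3})\qquad(0\le u\le1).
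\]
As $|n^*-x_k|\le1/2$ and $x_k\asymp k^2$, this gives (c).
\end{proof}

For $m\ge0$, let
\[
P_m(z)=\sum_{\gamma\in\Gamma_\infty\backslash\SL_2(\Z)}
(cz+d)^{-k}e^{2\pi im\gamma z}=\sum_np_m(n)q^n
\]
be the $m$th Poincar\'e series. Here $(c,d)$ is the bottom row of $\gamma$,
and $\Gamma_\infty$ is the stabilizer of $\infty$. Thus $P_0=E_k$, and $P_m$
is a cusp form for $m\ge1$. Write $\Phi_f(z)=y^{k/2}|f(z)|$, which is
$\SL_2(\Z)$-invariant for $f\in M_k$. For a cusp form $g=\sum b(n)q^n$, put
$\|g\|=\sup\Phi_g$. Cauchy's estimate at $y=K/n$ gives Hecke's bound
\begin{equation}\label{eq:hecke}
|b(n)|\le(en/K)^{k/2}\|g\|.
\end{equation}

\begin{lem}\label{lem:poincare}
For $m\ge0$ and $n\ge1$,
\begin{equation}\label{eq:pmn}
|p_m(n)-\delta_{mn}-V(n)\phi(mn)|\le2^{1-k}V(n).
\end{equation}
In particular, for large $k$ we have $p_m(n)>0$ whenever $mn\le K^2$. There is
also an absolute constant $C_0$ such that
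\begin{equation}\label{eq:prem}
y^{k/2}|P_m(z)-q^m|\le C_0\qquad(z\in\F).
\end{equation}
\end{lem}

\begin{proof}
The standard formula for $p_m(n)$ in terms of Kloosterman sums
\cite[Chapter 3]{Iw2} reads, in our notation,
\[
p_m(n)=\delta_{mn}+V(n)\sum_{c\ge1}S(m,n;c)\,c^{-k}\phi(mn/c^2).
\]
We have $S(m,n;1)=1$, while $|S(m,n;c)|\le c-1$ for $c\ge2$. Since
$|\phi|\le1$, we obtain \eqref{eq:pmn}. Positivity follows from Lemma
\ref{lem:bessel}(a),(b), because $2/e>1/2$.

If $z\in\F$ and $c\ne0$, then $\Im\gamma z\le\min(y,1/y)\le1$. So the left
side of \eqref{eq:prem} is at most
\[
\sum_{c\ne0}(\Im\gamma z)^{k/2}
\le\sum_{c\ge1}\sum_{d\in\Z}\frac{y^2}{((cx+d)^2+c^2y^2)^2}
\ll\sum_{c\ge1}\Bigl(\frac1{c^4y^2}+\frac1{c^3y}\Bigr)\ll1.\qedhere
\]
\end{proof}

\begin{rem}
Up to sign, $V(n)\phi(mn)$ is the Cauchy integral of
$z^{-k}e^{-2\pi i(m/z+nz)}$. Its saddle points lie on the imaginary axis
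exactly when $mn\le K^2$. The positivity statement thus plays the role of
\cite[Lemma 2.3]{Ra}. For $m=1$ it is essentially the lower bound of
\cite{JR}, where an equivalent result of Kimmel is also credited. The
domination by the term $c=1$ goes back to Rankin \cite{Rk}.
\end{rem}

We can now state the family of relations that we use.

\begin{lem}\label{lem:relation}
Let $f=\sum a(n)q^n\in M_k$ and $\ell\ge0$. Put
$f_{>\ell}=\sum_{m>\ell}a(m)q^m$ and $r=f-\sum_{m\le\ell}a(m)P_m$. Then $r$ is
a cusp form, and
\begin{equation}\label{eq:rnorm}
\|r\|\le\sup_{y\ge\sqrt3/2}y^{k/2}\M_{f_{>\ell}}(y)+C_0\sum_{m\le\ell}|a(m)|.
\end{equation}
Moreover, for all $n\ge1$,
\begin{equation}\label{eq:relation}
\Bigl|a(n)-\sum_{m\le\ell}p_m(n)a(m)\Bigr|
\le n\Bigl(\frac{4K}{en}\Bigr)^{k/2}\|r\|\,V(n).
\end{equation}
\end{lem}

\begin{proof}
We have $r=f_{>\ell}-\sum_{m\le\ell}a(m)(P_m-q^m)$, so \eqref{eq:rnorm}
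follows from \eqref{eq:prem}. Since $\Gamma(k)\le(k/e)^k$, we have
$V(n)\ge n^{-1}(en/2K)^k$. Now apply \eqref{eq:hecke} to $r$.
\end{proof}

\section{The main theorem}\label{sec:main}

Throughout this section and the next, $k$ is large and divisible by $4$, and
all forms have real coefficients.

We first show that a form with $\nu(f)>K^2$ is exponentially close to a
combination of $E_k$ and $P_1$. Consider the relation
\[
\sum_na(n)e^{-2\pi n/Q}=Q^k\sum_na(n)e^{-2\pi nQ}.
\]
For coefficients of the size allowed by \eqref{eq:hecke}, the left side has
its saddle point at $n=KQ$, and the right side at $n=K/Q$. We take $Q$ close
to $3K/5$. The first saddle point then lies in the range where $a(n)\ge0$. The
second lies strictly between $1$ and $2$, where there is no coefficient.

\begin{lem}\label{lem:rigid}
Suppose $f=\sum a(n)q^n\in M_k$ has $a(n)\ge0$ for $0\le n\le K^2$. Then
$r=f-a(0)E_k-a(1)P_1$ satisfies
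\[
\|r\|\ll0.99^{k/2}\bigl(a(0)(eK/4)^{k/2}+a(1)(K/e)^{k/2}\bigr).
\]
\end{lem}

\begin{proof}
Put $g=f-a(0)E_k$, $T=3K/5$ and $T'=2K/3$. By \eqref{eq:prem},
\begin{equation}\label{eq:eis}
\Phi_{E_k}(z)\le2T'^{k/2}\qquad\text{if }H(z)\le T'.
\end{equation}
We claim that
\begin{equation}\label{eq:eta}
\Phi_f(z)\le\eta:=0.99^{k/2}\|g\|+3a(0)T'^{k/2}\qquad\text{if }H(z)\le T.
\end{equation}

By Lemma \ref{lem:cover} with $N=1$, we may assume $\Im z=1/Q$, where
$Q=(3/5+O(k^{-1/2}))K$. Apply Lemma \ref{lem:trunc} to $f$, with
$X_1=\lfloor K^2\rfloor$, $X_2=X_1+1$, $y=1/Q$ and $y'=1/T'$. Here
\[
y/y'=\tfrac{10}9+o(1),\qquad
2\pi X_1(y-y')=\tfrac k2\bigl(\tfrac16+o(1)\bigr).
\]
On the line $\Im z=y'$ we have $H\le T'$, so \eqref{eq:eis} applies there.
Since $\Phi_f(i/Q)=\Phi_f(iQ)$, we obtain
\begin{equation}\label{eq:step}
\Phi_f(z)\le\Phi_f(iQ)+
\bigl(\tfrac{10}9e^{-1/6}+o(1)\bigr)^{k/2}\bigl(\|g\|+2a(0)T'^{k/2}\bigr).
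\end{equation}

To estimate $\Phi_f(iQ)$, write $g=bq+g_{>1}$. By \eqref{eq:hecke},
\[
Q^{k/2}|b|e^{-2\pi Q}\le\kappa(Q/K)^{k/2}\|g\|.
\]
Also $\M_{g_{>1}}\le2\M_g$, so Lemma \ref{lem:schwarz} with $n_0=2$ and
$y'=K/2$ gives
\[
Q^{k/2}|g_{>1}(iQ)|\le2\kappa(2Q/K)^{k/2}\|g\|.
\]
The Eisenstein part of $\Phi_f(iQ)$ is at most $2a(0)T'^{k/2}$. The three
numbers
\[
\tfrac{10}9e^{-1/6}=0.940\ldots,\qquad\kappa(3/5)=0.895\ldots,\qquad
\kappa(6/5)=0.982\ldots
\]
are less than $0.99$. Hence \eqref{eq:step} implies \eqref{eq:eta}.

Now $\M_{f_{>1}}\le3\M_f$, so \eqref{eq:eta} gives
$y^{k/2}\M_{f_{>1}}(y)\le3\eta$ for $\sqrt3/2\le y\le T$. The same bound holds
for $y>T$ by Lemma \ref{lem:schwarz}, because $y^{k/2}e^{-4\pi y}$ decreases
for $y\ge K/2$. By \eqref{eq:rnorm},
\[
\|r\|\le3\eta+C_0(a(0)+a(1)).
\]
On the other hand $g=a(1)P_1+r$, so \eqref{eq:prem} gives
\begin{equation}\label{eq:gnorm}
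\|g\|\le a(1)\bigl((K/e)^{k/2}+C_0\bigr)+\|r\|.
\end{equation}
Substitute this in $\eta$, and move the resulting small multiple of $\|r\|$ to
the left side. The lemma follows, since $2/3<0.99\,e/4$.
\end{proof}

Put $u(n)=a(n)/V(n)$, $t=\mu a(1)$ and $\epsilon=0.996^k$.

\begin{cor}\label{cor:Rn}
Under the hypothesis of Lemma \ref{lem:rigid}, for every $n\ge K^2$ we have
\begin{equation}\tag{$R_n$}
u(n)=a(0)-\psi(n)\,t+O(\epsilon)\,(a(0)+t).
\end{equation}
\end{cor}

\begin{proof}
For $n\ge K^2$ we have $n(4K/en)^{k/2}\le K^2(4/eK)^{k/2}$. So
\eqref{eq:relation} with $\ell=1$, together with \eqref{eq:pmn} and Lemma
\ref{lem:rigid}, gives
\[
|u(n)-a(0)-\phi(n)a(1)|\ll2^{-k}(a(0)+a(1))
+k^2\,0.99^{k/2}\bigl(a(0)+(2/e)^ka(1)\bigr).
\]
Now use Lemma \ref{lem:bessel}(a), noting that $0.99^{1/2}<0.995$.
\end{proof}

The relation $R_n$ alone does not show that $a(n)\ge0$, since the coefficient
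of $t$ may be negative. Much as in \cite[Theorem 3.6]{Ra}, we
subtract the multiple of $R_{n^*}$ that cancels this coefficient to first
order. Because $\psi$ is largest at $n^*$, the multiple is less than $1$, and
the coefficient of $a(0)$ stays positive.

\begin{thm}\label{thm:main}
For $k$ divisible by $4$,
\[
\Bigl|A(k)-\frac{j_{k,1}^2}{16\pi^2}\Bigr|\le\frac12+O(1/k).
\]
In particular, $A(k)=k^2/16\pi^2+0.02350\ldots k^{4/3}+O(k^{2/3})$.
\end{thm}

\begin{proof}
Since each $A(k)$ is finite \cite{JR}, we may assume $k$ is large. Suppose
that $\nu(f)=n$ is finite, with $n\ge x_k+1/2+C_1/k$. Then Corollary
\ref{cor:Rn} applies to $f$, and $u(n^*)\ge0$. As $\psi(n^*)=1-O(k^{-2})$, the
relation $R_{n^*}$ gives
\begin{equation}\label{eq:tbound}
0\le t\le(1+O(k^{-2}))\,a(0).
\end{equation}
Let $\lambda=\max(\psi(n),0)/\psi(n^*)$. By Lemma \ref{lem:bessel}(b),(c), we
have $0\le\lambda\le1-k^{-3}$. In view of \eqref{eq:tbound}, the combination
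$R_n-\lambda R_{n^*}$ reads
\[
u(n)=\lambda u(n^*)+\bigl(\lambda\psi(n^*)-\psi(n)\bigr)t
+\bigl(1-\lambda+O(\epsilon)\bigr)a(0).
\]
Every term on the right is nonnegative, which contradicts $a(n)<0$. Hence
$A(k)<x_k+1/2+C_1/k$.

For the other direction, take $f=E_k+(\tau/\mu)P_1$ with
$\tau=(1+k^{-4})/\psi(n^*)$. By \eqref{eq:pmn}, for all $n\ge1$,
\begin{equation}\label{eq:model}
u(n)=1-\tau\psi(n)+\frac{\tau\delta_{1n}}{\mu V(1)}+O(2^{-k}/\mu).
\end{equation}
The last term is exponentially small, so $u(n^*)<0$ and $\nu(f)$ is finite.
If $n\le x_k-1/2-C_1/k$, then $\tau\psi(n)\le(1+k^{-4})(1-k^{-3})$, so
$u(n)>0$. Hence $A(k)\ge\nu(f)>x_k-1/2-C_1/k$. The expansion follows from
\eqref{eq:zeros}.
\end{proof}

Example. The weights for which Jenkins and Rouse computed $A(k)$ are too small
for our estimates to apply, but the agreement is already close. The first and
last rows below are their bounds, rounded to integers.
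\[
\begin{array}{c|ccccccc}
k&12&24&36&48&60&72&88\\\hline
\text{lower bound}&1&4&8&14&23&32&48\\
A(k)&2&6&12&19&29&41&59\\
x_k&1.8&5.6&11.4&19.2&28.9&40.5&59.0\\
\text{upper bound}&32&851&5422&19807&53663&120598&292773
\end{array}
\]

\section{Applications I}\label{sec:apps1}

For cusp forms the term $a(0)$ is absent, and the first minimum of $\phi$ is
replaced by its first zero.

\begin{thm}\label{thm:cusp1}
Let $k$ be large and divisible by $4$, and put $\delta=0.997^k$. For every
nonzero cusp form $g\in M_k$ with real coefficients, either
$\nu(g)\le k^2/16\pi^2$ or
\[
\frac{j_{k-1,1}^2}{16\pi^2}-\delta<\nu(g)<\frac{j_{k-1,1}^2}{16\pi^2}+1+\delta.
\]
The second case occurs for $g=P_1$.
\end{thm}

\begin{proof}
Suppose $\nu(g)>K^2$. Then $a(1)>0$, as otherwise Lemma \ref{lem:rigid} gives
$g=0$. For $n\ge K^2$, the relation $R_n$ becomes
$u(n)=-t(\psi(n)+O(\epsilon))$. By Lemma \ref{lem:bessel}(d) and the
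monotonicity of $\psi$ on $[0,x_k]$, we have $\psi\le-\delta/k$ on
$[0,x_{k-1}-\delta]$ and $\psi\ge\delta/k$ on $[x_{k-1}+\delta,x_{k-1}+2]$.
Since $\epsilon=o(\delta/k)$, the bounds follow. Finally $\nu(P_1)>K^2$, by
Lemma \ref{lem:poincare}.
\end{proof}

\begin{rem}
Thus, unless $x_{k-1}$ is within $\delta$ of an integer, the latest possible
first sign change in weight $k$ is exactly at $\lceil x_{k-1}\rceil$.
\end{rem}

We can also say how far a form with nonnegative coefficients can be from the
Eisenstein series.

\begin{thm}\label{thm:size}
Let $k$ be large and divisible by $4$. If $f\in M_k$ has $a(0)=1$ and no
negative coefficients, then for all $n\ge1$,
\[
|a(n)-p_0(n)|\le\bigl(1+O(k^{-2})\bigr)\mu^{-1}n^{k/2}.
\]
The factor $\mu^{-1}=(e/2)^ke^{O(k^{1/3})}$ is asymptotically best possible.
\end{thm}

\begin{proof}
As in \eqref{eq:tbound}, $a(1)\le(1+O(k^{-2}))/\mu$. Lemma \ref{lem:rigid},
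\eqref{eq:gnorm} and Lemma \ref{lem:bessel}(a) now give
\[
\|f-E_k\|\le(1+O(k^{-2}))\mu^{-1}(K/e)^{k/2},
\]
and we apply \eqref{eq:hecke}. Conversely, take $\tau=1-k^{-2}$ in
\eqref{eq:model}. Since $\psi\le1$, the form $E_k+(\tau/\mu)P_1$ has positive
coefficients. It has $a(1)-p_0(1)\sim\mu^{-1}$, because $p_1(1)\to1$.
\end{proof}

\begin{rem}
The corresponding bound in \cite[Theorem 2]{JR} has a factor of order
$(k/2\pi)^k(\log k)^{3k/2}$ in place of $\mu^{-1}$. It has
$d(n)n^{(k-1)/2}$ in place of $n^{k/2}$, where $d(n)$ counts the divisors of
$n$.
\end{rem}

\section{Applications II}\label{sec:apps2}

We turn to two problems that Theorem \ref{thm:main} does not cover, but to
which the lemmas still apply.

The extreme forms above have $a(1)$ exponentially large, which is impossible
for a theta series. To exploit this we need the following bound of Regev and
Stephens-Davidowitz \cite{RS}. It is a case of the absolute bound of
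Delsarte, Goethals and Seidel \cite{DGS}, and we include the short proof.

\begin{lem}\label{lem:shell}
An integral lattice of rank $d$ has at most $2\binom{d+2s-2}{2s-1}$ vectors of
norm $\langle v,v\rangle=s$, for each integer $s\ge1$.
\end{lem}

\begin{proof}
For $v$ of norm $s$, the polynomial
\[
\langle v,x\rangle\prod_{i=1}^{s-1}
\bigl(s\langle v,x\rangle^2-i^2\langle x,x\rangle\bigr)
\]
is homogeneous of degree $2s-1$ in $x$. It is nonzero at $\pm v$, and vanishes
at all other lattice vectors of norm $s$. Taking one $v$ from each pair
$\pm v$ therefore gives linearly independent polynomials.
\end{proof}

\begin{thm}\label{thm:latt}
Let $\Lambda$ be an even unimodular lattice of large rank $d=2k$. Then
$\Lambda$ has vectors of every even norm $2n\ge3d/8$. Their number is at least
$(1-o(1))V(n)$ as $d\to\infty$, uniformly in $\Lambda$ and $n$.
\end{thm}

\begin{proof}
Let $f=\sum a(m)q^m\in M_k$ be the theta series of $\Lambda$, so that $a(m)$
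counts the vectors of norm $2m$. Here $4\mid k$. By Lemma \ref{lem:shell},
$a(m)$ is at most twice the coefficient of $\xi^{4m-1}$ in $(1-\xi)^{-2k}$ for
$m\ge1$. Hence
\begin{equation}\label{eq:theta}
f(iy)\le2\,\theta(y)^{k/2},\qquad\theta(y):=(1-e^{-\pi y/2})^{-4}.
\end{equation}
Note that $\theta(2)=1.1932\ldots$.

Fix $n\ge3k/8$. We use the relation \eqref{eq:relation} with
$\ell=\lfloor K^2/n\rfloor$. By Lemma \ref{lem:poincare}, all its coefficients
$p_m(n)$ are positive. Keeping only the term $m=0$, we get
\begin{equation}\label{eq:lattrel}
\frac{a(n)}{V(n)}\ge1-2^{1-k}-n\Bigl(\frac{4K}{en}\Bigr)^{k/2}\|r\|.
\end{equation}
Put $Y=K/(\ell+1)$. Then
\[
\ell\le\frac{2K}{3\pi},\qquad\frac1Y\le\frac2{3\pi}+\frac1K,\qquad
YK\le\min(n,K^2).
\]
We claim that $\|r\|\ll(0.675\,Y)^{k/2}$. Since $0.675\,Y>3$ for large $k$, it
suffices by \eqref{eq:rnorm} to make three estimates.

First let $y\ge2$. Since $2\pi(\ell+1)=k/2Y$,
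\[
y^{k/2}\M_{f_{>\ell}}(y)\le y^{k/2}e^{-k(y-2)/2Y}f(2i)
\le2\bigl(Ye^{2/Y-1}\theta(2)\bigr)^{k/2}.
\]
This is acceptable, as $e^{4/(3\pi)-1}\theta(2)=0.671\ldots$.

Next let $\sqrt3/2\le y\le2$. The derivative of $y\theta(y)$ has the sign of
$e^{\pi y/2}-1-2\pi y$, which changes only once for $y>0$, from negative to
positive. So $y\theta(y)$ is largest at an endpoint of the interval, and its
values there are $2.835\ldots$ and $2.386\ldots$. By \eqref{eq:theta},
$y^{k/2}\M_{f_{>\ell}}(y)\le2\cdot3^{k/2}$.

Finally,
\[
\sum_{m\le\ell}a(m)\le e^{4\pi\ell}f(2i)
\le2\bigl(e^{4/(3\pi)}\theta(2)\bigr)^{k/2}\le2\cdot2^{k/2}.
\]
This proves the claim.

The last term of \eqref{eq:lattrel} is therefore
\[
\ll n\,(YK/n)^{k/2}(2.7/e)^{k/2}\le K^2(2.7/e)^{k/2},
\]
which tends to $0$.
\end{proof}

\begin{rem}
By Siegel's mass formula, the weighted average of these theta series is $E_k$.
So $V(n)$ is asymptotically the average number of vectors of norm $2n$. The
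same formula gives lattices of minimum at least $(1-o(1))d/2\pi e$
\cite[Chapter 7]{CS}. Hence $3/8$ cannot be replaced by any constant below
$1/2\pi e=0.0585\ldots$.
\end{rem}

We now pass to arbitrary level. Let $k,N\ge1$ be any integers, let $\chi$ be a
character modulo $N$, and let $g=\sum a(n)q^n\in S_k(\Gamma_0(N),\chi)$ be
nonzero with real coefficients. We use the same relation as in Lemma
\ref{lem:rigid}, but now place the second saddle point below $1$.

The form $g$ may be far larger near some cusps than elsewhere, so its
supremum norm is too crude a measure. We use a supremum over a truncated
domain instead.

\begin{lem}\label{lem:level}
Let $T\ge T_1\ge1$ and $\rho>1$, and let $1\le X_1<X_2$ be integers. If
$a(n)\ge0$ for all $n<X_2$, then for some $Q$ with
$T\le Q\le(\sqrt T+1.075L(N))^2$,
\[
1\le\Bigl(\frac Q{T_1}\Bigr)^{k/2}e^{-2\pi(Q-T_1)}
+\frac{4X_2}{X_2-X_1}\Bigl(\frac{\rho^2Q}T\Bigr)^{k/2}
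\exp\Bigl(-\frac{2\pi(\rho-1)X_1}{\rho NQ}\Bigr).
\]
\end{lem}

\begin{proof}
Put $G(z)=g(z/N)$. This is a series of period $N$ with coefficients $a(n)$,
and $\Phi=y^{k/2}|G|$ is invariant under $\Gamma^0(N)$. For $U\ge1$, let
\[
B(U)=\max\{\Phi(z):H(z)\le U\}.
\]
The set in question is compact modulo $\Gamma^0(N)$ and has interior points,
so the maximum exists and is positive.

For each $\sigma\in\SL_2(\Z)$, the transform $G|_k\sigma$ is a series of
period $N$, and $y^{k/2}|(G|_k\sigma)(z)|=\Phi(\sigma z)$. Applying Lemma
\ref{lem:schwarz} with $n_0=0$ and $y'=T$ to each of these gives
\begin{equation}\label{eq:doubling}
B(U)\le(U/T)^{k/2}B(T)\qquad(U\ge T).
\end{equation}
Further, $G$ is fixed by
$\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$. Hence
$z^{-k}G(-1/z)$ is a series of period $1$, with no constant term. Lemma
\ref{lem:schwarz} with $n_0=1$ and $y'=T_1$ gives
\begin{equation}\label{eq:axis}
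\Phi(i/Q)\le(Q/T_1)^{k/2}e^{-2\pi(Q-T_1)}B(T)\qquad(Q\ge T).
\end{equation}

By Lemma \ref{lem:cover}, the value $B(T)$ is attained at a point with
imaginary part $1/Q$, where $Q$ is in the stated range. Apply Lemma
\ref{lem:trunc} to $G$, with $y=1/Q$ and $y'=1/(\rho Q)$. On the line
$\Im z=y'$ we have $H\le\rho Q$, so
\[
B(T)\le\Phi(i/Q)+\frac{4X_2}{X_2-X_1}\,\rho^{k/2}
\exp\Bigl(-\frac{2\pi(\rho-1)X_1}{\rho NQ}\Bigr)B(\rho Q).
\]
Insert \eqref{eq:doubling} and \eqref{eq:axis}, and divide by $B(T)$.
\end{proof}

\begin{thm}\label{thm:level}
Let $k,N\ge1$, and let $g\in S_k(\Gamma_0(N),\chi)$ be nonzero with real
coefficients. Then $g$ has both a positive and a negative coefficient of index
less than
\[
10kN\bigl(k+L(N)^2\bigr)\ll kN\bigl(k+\log^4N\bigr).
\]
\end{thm}

\begin{proof}
It suffices to find a negative coefficient, as we may then do the same for
$-g$. Suppose there is none in this range. Apply Lemma \ref{lem:level} with
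\[
T=k+L(N)^2,\quad T_1=T/2,\quad\rho=2,\quad X_1=5kNT,\quad X_2=2X_1.
\]
Then $T\le Q\le2.075^2\,T\le4.31\,T$. The first term in the lemma decreases
with $Q$ for $Q\ge K$, so it is at most
\[
2^{k/2}e^{-\pi T}\le(\sqrt2\,e^{-\pi})^k<0.07.
\]
The second term is at most
\[
8\bigl(\sqrt{17.24}\;e^{-5\pi/4.31}\bigr)^k\le8\cdot0.11^k\le0.88.
\]
Their sum is less than $1$, a contradiction.
\end{proof}

\begin{rem}
For $k\ge12$ divisible by $4$, the form $P_1(Nz)$ has its first negative
coefficient beyond $N(k-1)^2/16\pi^2$, by \cite{JR}. For these weights the
theorem is therefore sharp up to an absolute constant whenever $k\gg L(N)^2$.
In particular, it is sharp at all prime power levels.
\end{rem}

\section{Extensions}\label{sec:ext}

The constant $10$ in Theorem \ref{thm:level} was chosen to cover every weight.
For large weight it can be replaced by twice the constant $1/16\pi^2$ of the
example $P_1(Nz)$.

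\begin{thm}\label{thm:two}
As $k/L(N)^2\to\infty$, every nonzero $g\in S_k(\Gamma_0(N),\chi)$ with real
coefficients satisfies
\[
\nu(g)\le(2+o(1))\frac{k^2N}{16\pi^2},
\]
uniformly in $N$, $\chi$ and $g$.
\end{thm}

\begin{proof}
Fix $\rho>1$, and take
\[
T_1=K,\quad T=\rho K,\quad X_1=\lceil2\rho^3NK^2\rceil,\quad
X_2=\lceil\rho X_1\rceil.
\]
Suppose $\nu(g)\ge X_2$. In Lemma \ref{lem:level} we then have
$Q=(1+o(1))\rho K$. The first term there is
$\kappa(Q/K)^{k/2}\le\kappa(\rho)^{k/2}$, and the second is at most
\[
\frac{4\rho}{\rho-1}\bigl(\rho e^{-\rho(\rho-1)}+o(1)\bigr)^k.
\]
Since $\rho e^{-\rho(\rho-1)}<\kappa(\rho)<1$, both terms tend to $0$, a
contradiction. Hence $\nu(g)<X_2=(2\rho^4+o(1))NK^2$, and $\rho$ may be taken
arbitrarily close to $1$.
\end{proof}

\begin{rem}
The factor $2$ comes from \eqref{eq:doubling}, which allows $g$ to grow like
an Eisenstein series in the other cusps. Theorem \ref{thm:cusp1} removes it in
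level one. We have not been able to remove it for $N>1$.
\end{rem}

\begin{rem}
For fixed even $k$, the term $L(N)^2$ in Theorem \ref{thm:level} cannot simply
be dropped. Some nonzero real form has its first $\dim S_k(\Gamma_0(N))-1$
coefficients equal to zero, and this dimension is asymptotic to
$\frac{k-1}{12}N\prod_{p\mid N}(1+1/p)$. We do not know the true size of the
correction. Nor do we know the best constant in Theorem \ref{thm:latt}, which
lies between $1/2\pi e$ and $3/8$.
\end{rem}

We close with a comparison to the exact relations of \cite{Ra}.
They state the vanishing of the B\"urmann--Lagrange coefficients
$c_i$ for $i\ge\dim M_k$, and $c_i$ is a combination of $a(0),\dots,a(i)$.
Rains needs the first two of them for his main bound, and a bounded number for
its refinement. Now let $k$ be large and divisible by $4$, and suppose that a
combination of these relations has nonnegative coefficients, not all zero, at
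the indices $n\ge1$. Evaluating it on $P_1$ shows that it must involve some
$c_i$ with $i>K^2$. The problem therefore requires relations of length
quadratic in $k$. The relations $R_n$ reach that far, and two of them are
again enough.

\end{document}
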